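\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\db}{\overline\partial}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathcal{P}}

\title[Division without residue currents]{Division of holomorphic functions with growth conditions, without residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1$ and $f_2$ be holomorphic near the closure of a strictly convex domain $D$ of $\cc^2$, with isolated common zeros. Alexandre and Mazzilli proved that a suitably controlled smooth solution of $g=g_1f_1+g_2f_2$ yields a holomorphic solution in $L^q(D)$ or in $BMO(D)$. We give a short proof, in which their residue currents are replaced by Taylor's formula and one integration by parts. It also shows that two of their hypotheses, among them transversality, are not needed.
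\end{abstract}
\maketitle

\section{Introduction}

Given holomorphic functions $f_1$, $f_2$ and $g$ on a domain $D$, the division problem asks for holomorphic solutions of
\begin{equation}\label{division}
g=g_1f_1+g_2f_2
\end{equation}
with a prescribed growth at the boundary. When $|f_1|+|f_2|$ is bounded from below, this is a corona problem. It was solved for bounded functions on the disc by Carleson \cite{Car}, and for Hardy spaces in several variables by Amar \cite{Ama} and by Andersson and Carlsson \cite{AC}. Common zeros are allowed in Skoda's $L^2$ theorem \cite{Sko}, but $g$ must then be small near them.

Alexandre and Mazzilli \cite{AM} treated generators in $\cc^2$ whose zero sets $X_l=\{f_l=0\}$ may meet, and be singular, on the boundary of a strictly convex domain. Their main theorem converts smooth solutions of (\ref{division}) into holomorphic ones. The proof builds two currents with $f_1T_1+f_2T_2=1$. For this, $D$ is covered by Koranyi balls, and the branches of $X_1$ and $X_2$ are parametrized uniformly over each ball by means of \cite{AM2}. The relevant branches are then selected, and each ball is split according to which generator dominates. The purpose of this article is to prove the theorem without any of these constructions.

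Throughout, $D=\{\rho<0\}$ is a bounded domain of $\cc^2$, and $\rho$ is smooth on $\cc^2$ with positive definite real Hessian. For $\zeta$ in a neighborhood $\mathcal U$ of $bD$, let $\eta_\zeta$ be the outer unit normal and $v_\zeta$ a unit complex tangent vector to the level set of $\rho$ through $\zeta$. The space $BMO(D)$ is taken with respect to Lebesgue measure.

\begin{theorem}\label{main}
Let $f_1$ and $f_2$ be holomorphic near $\overline D$, and assume that $X_1\cap X_2$ is a complete intersection. Choose $\mu\geq1$ so that at no point of $\overline D$ do both $f_1$ and $f_2$ vanish to order greater than $\mu$, and put $k=4\mu+5$. Let $q\in[1,+\infty]$, and let $g$ lie in the ideal of $\oo(D)$ generated by $f_1$ and $f_2$. Assume that $\tilde g_1,\tilde g_2\in C^\infty(D)$ satisfy
\begin{enumerate}[(i)]
\item $g=\tilde g_1f_1+\tilde g_2f_2$ on $D$,
\item $|\rho|^{\alpha+\frac\beta2}\,\dfrac{\partial^{\alpha+\beta}\tilde g_l}{\partial\overline{\eta_\zeta}^{\alpha}\partial\overline{v_\zeta}^{\beta}}\in L^q(D\cap\mathcal U)$ for $l=1,2$ and $\alpha+\beta\leq k$.
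\end{enumerate}
Then (\ref{division}) has a holomorphic solution $(g_1,g_2)$ which is in $L^q(D)$ if $q<+\infty$, and in $BMO(D)$ if $q=+\infty$.
\end{theorem}

The derivatives in (ii) are taken in the affine coordinates at $\zeta$ with basis $\eta_\zeta,v_\zeta$.\footnote{Applying the vector fields successively gives the same condition. By Leibniz' rule, the two operators differ by a smooth combination of those with indices $\alpha'+\beta'<\alpha+\beta$ and $\alpha'+\beta'/2\leq\alpha+\beta/2$, and one concludes by induction.} Theorem~1.1 of \cite{AM} asserts the same conclusion, for some integers $k_1$ and $k_2$, under two more hypotheses. These are that each $X_l$ is transverse to $bD$, and that the $\tilde g_l$, multiplied by a power of $|\rho|$, vanish to order $k_2$ on $bD$. That theorem thus follows from Theorem~\ref{main}, with $k_1=k$ and any $k_2$. We have not optimized $k$; the discussion in \cite{AM} indicates a smaller value in the transverse case.

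The idea is as follows. Let $(h_1,h_2)$ be any holomorphic solution of (\ref{division}), with no control on its growth. After a modification on a compact set, the smooth solution has the form $(h_1+f_2u,\ h_2-f_1u)$ with $u$ smooth. We make it holomorphic by replacing $u$ with its Berndtsson-Andersson projection. The result is expressed through $\tilde g_1$, $\tilde g_2$ and $\db u$ alone, so the only real task is to estimate $\db u$. The right weight for this is the size of the Taylor jet of $(f_1,f_2)$ at the scale of a Koranyi ball.

Several ingredients come from earlier work. The function $u$ is that of H\"ormander's Koszul complex method \cite{Hor}. Our division formula, of the type introduced by Berndtsson \cite{Ber}, is the one of \cite[Section~4]{AM} once it is observed that the currents cancel out of it. Integration by parts against the conjugate of a holomorphic function is Mazzilli's device \cite{Maz1,Maz2}, applied there to Weierstrass polynomials. Lemmas~\ref{taylor} and~\ref{local} together form a counterpart, for smooth functions, of an inequality for holomorphic functions due to Douglas, Guo and Wang \cite[Section~3]{DGW}. The only result we use from the literature, apart from textbook facts, is the reproducing formula of \cite{BA}.

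Section~\ref{tools} collects standard facts on Koranyi balls and on the reproducing kernel. The form $\db u$ is estimated in Section~\ref{quotient}. Section~\ref{formula} contains the division formula, and Section~\ref{proof} completes the proof.

\section{Notations and tools}\label{tools}

We put $\delta=-\rho$ and $\langle\partial\rho,Y\rangle=\sum_j Y_j\,\partial\rho/\partial\zeta_j$. For a multi-index $\gamma$, the symbols $\partial^\gamma$ and $\db^\gamma$ denote holomorphic and antiholomorphic partial derivatives. The constants implied by $\lesssim$ and $\approx$ depend only on $\rho$, $f_1$, $f_2$ and the exponents involved.

\subsection{Koranyi balls}
For $a\in D$, consider the Hermitian norm
$$\|Y\|_a^2=\frac{|\langle\partial\rho(a),Y\rangle|^2}{\delta(a)^2}+\frac{|Y|^2}{\delta(a)},\qquad Y\in\cc^2 .$$
Choose a $\cc$-linear map $\Lambda_a$ with $\|\Lambda_at\|_a=|t|$ for all $t\in\cc^2$, and set $A_a(t)=a+\Lambda_at$. Since $\delta+|\partial\rho|^2\approx1$ on $D$,
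\begin{equation}\label{scale}
\delta(a)|t|\lesssim|\Lambda_at|\leq\delta(a)^{\frac12}|t|,\qquad|\det\Lambda_a|^2\approx\delta(a)^3 .
\end{equation}
If $\omega$ is a form at $a$, we write $|\omega|$ for its Euclidean norm and $|\omega|_a=|\Lambda_a^*\omega|$. By (\ref{scale}), $|\omega|\lesssim\delta(a)^{-1}|\omega|_a$ for $1$-forms, and $|\omega|\approx\delta(a)^{-3}|\omega|_a$ for $(2,2)$-forms.

Let $B=\{t\in\cc^2,\ |t|<r\}$. The ellipsoid $\pp(a)=A_a(B)$ will serve as the Koranyi ball at $a$. We fix $r$ by the following lemma.

\begin{lemma}\label{ball}
If $r>0$ is small enough, then $\pp(a)\subset D$ for all $a\in D$. Moreover $\delta(\zeta)\approx\delta(a)$ and $\|Y\|_\zeta\lesssim\|Y\|_a$ for all $\zeta\in\pp(a)$ and $Y\in\cc^2$.
\end{lemma}
\begin{proof}
Taylor's formula gives $|\rho(\zeta)-\rho(a)|\leq(2r+Cr^2)\delta(a)$, which is at most $\delta(a)/2$ for small $r$. For the last assertion, use $|\partial\rho(\zeta)-\partial\rho(a)|\lesssim\delta(a)^{1/2}$.
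\end{proof}

\subsection{Berndtsson-Andersson reproducing kernel}
For $\zeta,z\in D$ we set
$$\Phi(\zeta,z)=\delta(\zeta)+\langle\partial\rho(\zeta),\zeta-z\rangle,\qquad G(\zeta,z)=\frac{\Phi(\zeta,z)}{\delta(\zeta)},$$
$$\Omega=\db\Big(\frac{\partial\rho}{\delta}\Big)=\frac{\db\partial\rho}{\delta}+\frac{\db\rho\wedge\partial\rho}{\delta^2}.$$
All forms are in the variable $\zeta$. Strict convexity gives, for some $c>0$,
\begin{equation}\label{convex}
2\operatorname{Re}\Phi(\zeta,z)\geq\delta(\zeta)+\delta(z)+c|\zeta-z|^2 .
\end{equation}
Thus $|G|\geq\frac12$ and $|\zeta-z|^2/\delta(\zeta)\lesssim|G|$. Since also $|\langle\partial\rho(\zeta),\zeta-z\rangle|/\delta(\zeta)=|G-1|$, the definition of the norms yields
\begin{equation}\label{size}
|G(\zeta,z)|\approx1+\|\zeta-z\|_\zeta,\qquad|\Omega|_\zeta\lesssim1 .
\end{equation}

\begin{theorem}[\cite{BA}]\label{BA}
For each integer $N\geq2$ there is a constant $c_N$, independent of $\rho$, such that the operator
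$$P\varphi(z)=c_N\int_D\varphi\,G(\cdot,z)^{-N-2}\,\Omega^2$$
satisfies $Ph=h$ for all $h\in\oo(D)\cap C^\infty(\overline D)$.
\end{theorem}

All our integrals will be dominated by the positive operator
$$S\varphi(z)=\int_D\frac{\varphi(\zeta)\,dV(\zeta)}{\delta(\zeta)^3|G(\zeta,z)|^4}=\int_D\frac{\delta(\zeta)\,\varphi(\zeta)}{|\Phi(\zeta,z)|^4}\,dV(\zeta).$$
The next lemma is a classical estimate of Forelli-Rudin type.

\begin{lemma}\label{schur}
The operator $S$ is bounded on $L^q(D)$ for $1\leq q<+\infty$, and $S(1/\delta)\lesssim1/\delta$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{FR}
\int_D\delta(\zeta)^s\,|\Phi(\zeta,z)|^{-4}\,dV(\zeta)\lesssim\delta(z)^{s-1}\qquad(-1<s<1).
\end{equation}
By (\ref{convex}), only points $z$ near $bD$ and $\zeta$ near $z$ matter. There we use as coordinates $x=\delta(\zeta)$, $y=\operatorname{Im}\Phi(\zeta,z)$ and the component $w\in\cc$ of $\zeta-z$ along $v_z$. The Jacobian is $\approx1$, and $|\Phi|\gtrsim\delta(z)+x+|y|+|w|^2$. Integration in $w$ and $y$ leaves $\int_0^\infty x^s(\delta(z)+x)^{-2}dx\approx\delta(z)^{s-1}$, which proves (\ref{FR}).

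The case $s=0$ gives $S(1/\delta)\lesssim1/\delta$. By Taylor's formula $\Phi(\zeta,z)-\overline{\Phi(z,\zeta)}=O(|\zeta-z|^2)$, so $|\Phi(\zeta,z)|\approx|\Phi(z,\zeta)|$ by (\ref{convex}). If $S^*$ is the adjoint of $S$ and $q'$ the conjugate exponent of $q$, then (\ref{FR}) gives
$$S(\delta^{-1/q})\lesssim\delta^{-1/q},\qquad S^*(\delta^{-1/q'})\lesssim\delta^{-1/q'}.$$
We conclude by Schur's test if $q>1$, and by Fubini's theorem if $q=1$.
\end{proof}

\section{Construction and estimate of the quotient}\label{quotient}

From now on the hypotheses of Theorem~\ref{main} are in force. Write $g=h_1f_1+h_2f_2$ with $h_1,h_2\in\oo(D)$. The set $Z=X_1\cap X_2\cap D$ is finite, so some $\chi_0\in C_c^\infty(D)$ equals $1$ near $Z$. Replacing $\tilde g_l$ by $\chi_0h_l+(1-\chi_0)\tilde g_l$ preserves (i) and (ii). We may therefore assume that $\tilde g_l=h_l$ near $Z$.

By (i), the quotients $(\tilde g_1-h_1)/f_2$ and $(h_2-\tilde g_2)/f_1$ agree where both are defined. They define a smooth function on $D\setminus Z$ which vanishes near $Z$. We thus obtain $u\in C^\infty(D)$ such that
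\begin{equation}\label{u}
\tilde g_1=h_1+f_2u,\qquad\tilde g_2=h_2-f_1u .
\end{equation}

Let $\db_Y=\sum_j\overline{Y_j}\,\partial/\partial\overline{\zeta_j}$ for $Y\in\cc^2$, and put
$$H(\zeta)=\max\big|\db_{Y^1}\cdots\db_{Y^p}\,\tilde g_l(\zeta)\big|,\qquad H^*(a)=\delta(a)^{-3}\int_{\pp(a)}H\,dV .$$
The maximum is over $l=1,2$, $0\leq p\leq k$ and all vectors with $\|Y^i\|_\zeta\leq1$. Near $bD$, such a vector is $x\eta_\zeta+yv_\zeta$ with $|x|\lesssim\delta(\zeta)$ and $|y|\leq\delta(\zeta)^{1/2}$. Hence (ii) implies $H\in L^q(D)$. We also have
\begin{equation}\label{star}
\|H^*\|_{L^q(D)}\lesssim\|H\|_{L^q(D)} .
\end{equation}
For $q=+\infty$ this follows from (\ref{scale}). For $q<+\infty$, Lemma~\ref{ball} and (\ref{size}) give $|G(\zeta,a)|\approx1$ for $\zeta\in\pp(a)$. So $H^*\lesssim SH$, and Lemma~\ref{schur} applies.

We now define the weight. Let $m=2\mu$, and for $a\in D$ set
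$$F_{l,a}=f_l\circ A_a,\qquad W(a)=\max\big\{|\partial^\gamma F_{l,a}(0)|,\ \ l=1,2,\ |\gamma|\leq m\big\}.$$
The following lemma contains all that we need to know about the generators.

\begin{lemma}\label{taylor}
We have $W(a)\gtrsim\delta(a)^\mu$. Moreover, for $|\gamma|\leq m$ and $t\in A_a^{-1}(D)$,
$$|\partial^\gamma F_{l,a}(t)|\lesssim W(a)(1+|t|)^m .$$
\end{lemma}
\begin{proof}
By the choice of $\mu$, the compactness of $\overline D$ and the bound $\|\Lambda_a^{-1}\|\lesssim\delta(a)^{-1}$,
$$1\lesssim\max_{l,\ |\gamma|\leq\mu}|\partial^\gamma f_l(a)|\lesssim\delta(a)^{-\mu}W(a).$$
Since $\|\Lambda_a\|\leq\delta(a)^{1/2}$, the derivatives of order $m$ of $F_{l,a}$ are $\lesssim\delta(a)^{m/2}\lesssim W(a)$ on the whole convex set $A_a^{-1}(D)$. Those of lower order are at most $W(a)$ at the origin. Taylor's formula gives the result.
\end{proof}

The next lemma allows us to divide by a holomorphic function without looking at its zeros.

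\begin{lemma}\label{local}
Let $F$ be holomorphic on $B$, with $|F|\leq M$ and $|\partial^\gamma F(0)|=1$ for some $\gamma$ with $|\gamma|\leq m$. Then every $\varphi\in C^\infty(B)$ satisfies
$$|\varphi(0)|\leq C\sum_{|\nu|\leq2m+4}\int_B|\db^\nu(F\varphi)|\,dV,$$
where $C$ depends only on $r$, $M$ and $m$.
\end{lemma}
\begin{proof}
By Cauchy's inequalities, there is a smaller ball $B'$ centered at $0$ on which $|\partial^\gamma F|\geq\frac12$ and the derivatives of $1/\partial^\gamma F$ of order at most $m$ are bounded. Its radius and these bounds depend only on $r$, $M$ and $m$. Fix $\chi\in C_c^\infty(B')$ with $\chi(0)=1$, and put
$$E(t)=\prod_{j=1}^2\frac{\overline{t_j}^{\,\gamma_j+1}}{\pi\,(\gamma_j+1)!\;t_j},\qquad\sigma=(\gamma_1+2,\gamma_2+2).$$
Recall that $1/(\pi\lambda)$ is a fundamental solution of $\partial/\partial\overline\lambda$ in $\cc$. Hence, in the sense of distributions, $\db^\sigma E$ is the Dirac mass at $0$, while $\db^\nu E$ is a bounded function on $B$ for all $\nu\leq\gamma$. Let
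$$\Psi=\frac{E\ \db^\sigma(\chi\varphi)}{\overline{\partial^\gamma F}},$$
which is compactly supported in $B'$. As $\overline{\partial^\gamma F}=\db^\gamma\overline F$, we get
$$\varphi(0)=(-1)^{|\gamma|}\int E\ \db^\sigma(\chi\varphi)\,dV=(-1)^{|\gamma|}\int\Psi\ \db^\gamma\overline F\,dV=\int\overline F\ \db^\gamma\Psi\,dV .$$
By Leibniz' rule, $|\db^\gamma\Psi|\leq C\sum_{|\nu|\leq2m+4}|\db^\nu\varphi|$. Finally $|\overline F|\,|\db^\nu\varphi|=|\db^\nu(F\varphi)|$, because $F$ is holomorphic.
\end{proof}

\begin{proposition}\label{key}
For all $a\in D$ we have $W(a)\,|\db u|_a\lesssim H^*(a)$.
\end{proposition}
\begin{proof}
Choose $l$ and $\gamma$ which realize the maximum $W(a)$. By Lemma~\ref{taylor}, the function $F=F_{l,a}/W(a)$ satisfies the hypotheses of Lemma~\ref{local}, with $M$ independent of $a$. For $j=1,2$, take $\varphi=\partial(u\circ A_a)/\partial\overline{t_j}$. By (\ref{u}),
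$$W(a)\,F\varphi=\pm\,\partial(\tilde g_{3-l}\circ A_a)/\partial\overline{t_j}.$$
Since $2m+5=k$, Lemma~\ref{local} yields
$$W(a)\,|\db u|_a\lesssim\sum_{|\nu|\leq k}\int_B\big|\db^\nu(\tilde g_{3-l}\circ A_a)\big|\,dV .$$
The columns $Y$ of $\Lambda_a$ satisfy $\|Y\|_\zeta\lesssim1$ for $\zeta\in\pp(a)$, by Lemma~\ref{ball}. So each integrand is $\lesssim H\circ A_a$, and $\int_BH\circ A_a\,dV\approx H^*(a)$ by (\ref{scale}).
\end{proof}

\section{The division formula}\label{formula}

We fix $N=m+3$ in Theorem~\ref{BA}. For $l=1,2$ we define
$$b_l(\zeta,z)=\sum_{j=1}^2\Big(\int_0^1\frac{\partial f_l}{\partial\zeta_j}\big(\zeta+\theta(z-\zeta)\big)\,d\theta\Big)d\zeta_j,$$
$$R_l(z)=\frac{2c_N}{N+1}\int_DG(\cdot,z)^{-N-1}\,\db u\wedge b_l(\cdot,z)\wedge\Omega .$$

\begin{proposition}\label{div}
The functions
\begin{equation}\label{solution}
g_1=P\tilde g_1-R_2,\qquad g_2=P\tilde g_2+R_1
\end{equation}
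are well defined and holomorphic on $D$, and $g=g_1f_1+g_2f_2$.
\end{proposition}
\begin{proof}
Suppose first that $u$, $h_1$ and $h_2$ are smooth on $\overline D$. Fix $z\in D$, and let $\iota$ be the contraction with $\sum_j(\zeta_j-z_j)\,\partial/\partial\zeta_j$. Then $\iota b_l=f_l(\zeta)-f_l(z)$ and $\iota\Omega=-\db G$. The form $b_l\wedge\Omega^2$ has bidegree $(3,2)$, so it is zero. Applying $\iota$ to it gives
$$\big(f_l(\zeta)-f_l(z)\big)\Omega^2=2\,\db G\wedge b_l\wedge\Omega .$$
Since $b_l$ and $\Omega$ are $\db$-closed, it follows that
$$\db\big(G^{-N-1}b_l\wedge\Omega\big)=-\frac{N+1}2\,\big(f_l(\zeta)-f_l(z)\big)\,G^{-N-2}\,\Omega^2 .$$
The $(2,1)$-form $u\,G^{-N-1}b_l\wedge\Omega$ is smooth on $\overline D$ and vanishes on $bD$. Stokes' theorem therefore gives
$$P(f_lu)-f_l\,Pu=R_l .$$
With (\ref{u}) and Theorem~\ref{BA}, we obtain
$$g_1=h_1+f_2\,Pu,\qquad g_2=h_2-f_1\,Pu,$$
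and so $g_1f_1+g_2f_2=g$.

In general, we apply this case to the domain $\{\delta>\varepsilon\}$, with defining function $\rho+\varepsilon$. This replaces $\delta$ and $\Phi$ by $\delta-\varepsilon$ and $\Phi-\varepsilon$. Let $z$ stay in a compact subset of $D$, and let $\varepsilon\geq0$ be small. Then $|\Phi-\varepsilon|$ is bounded from below by (\ref{convex}). Hence the forms corresponding to $G^{-N-2}\Omega^2$ and $G^{-N-1}\Omega$ are respectively $O(1)$ and $O(\delta^{N-1})$, uniformly in $\varepsilon$. On the other hand $|\tilde g_l|\leq H$, and
$$|\db u|\lesssim\delta^{-\mu-1}H^*$$
by Proposition~\ref{key} and Lemma~\ref{taylor}. As $N-1\geq\mu+1$, all the integrands are dominated by a multiple of $H+H^*\in L^1(D)$. Taking $\varepsilon=0$, we see that the integrals in (\ref{solution}) converge and are holomorphic in $z$. Letting $\varepsilon\to0$, we get $g=g_1f_1+g_2f_2$ by dominated convergence.
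\end{proof}

\section{Proof of the main result}\label{proof}

It remains to estimate the functions (\ref{solution}). Let $\zeta,z\in D$ and $s=\Lambda_\zeta^{-1}(z-\zeta)$, so that $1+|s|\approx|G(\zeta,z)|$ by (\ref{size}). The chain rule gives
$$\Lambda_\zeta^*\,b_l(\zeta,z)=\sum_{j=1}^2\Big(\int_0^1\frac{\partial F_{l,\zeta}}{\partial t_j}(\theta s)\,d\theta\Big)dt_j .$$
By Lemma~\ref{taylor} and the bound $\|\Lambda_\zeta^{-1}\|\lesssim\delta(\zeta)^{-1}$, we deduce
$$|b_l|_\zeta+\delta(\zeta)\,|\nabla_zb_l|_\zeta\lesssim W(\zeta)\,|G|^m .$$
The factor $W(\zeta)$ is exactly what Proposition~\ref{key} absorbs:
$$|\db u\wedge b_l|_\zeta+\delta(\zeta)\,|\db u\wedge\nabla_zb_l|_\zeta\lesssim H^*(\zeta)\,|G|^m .$$
We also have $|\Omega|_\zeta\lesssim1$, $|G|\geq\frac12$, $|\nabla_zG|\lesssim\delta(\zeta)^{-1}$ and $N+1-m=4$. So the $(2,2)$-forms integrated in (\ref{solution}) have Euclidean norm $\lesssim(H+H^*)\,\delta^{-3}|G|^{-4}$. Their derivatives in $z$ satisfy the same bound with one more factor $\delta(\zeta)^{-1}$. Therefore
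\begin{equation}\label{final}
|g_l|\lesssim S(H+H^*),\qquad|\nabla g_l|\lesssim S\Big(\frac{H+H^*}{\delta}\Big).
\end{equation}

If $q<+\infty$, then (\ref{final}), (\ref{star}) and Lemma~\ref{schur} give $\|g_l\|_{L^q(D)}\lesssim\|H\|_{L^q(D)}$, and the theorem is proved.

If $q=+\infty$, they give $g_l\in L^1(D)$ and
$$|\nabla g_l|\lesssim\|H\|_{L^\infty(D)}/\delta .$$
As in \cite{AM}, membership in $BMO(D)$ follows from this gradient bound. We recall the classical argument, assuming as we may that $0\in D$. By concavity, $\delta((1-\theta)z)\gtrsim\delta(z)+\theta$ for $z\in D$ and $0\leq\theta\leq\frac12$. Let $U=D\cap\{|z-a|<R\}$, with $a\in D$ and $R\leq\frac12$. For $z\in U$, integrate $\nabla g_l$ along the segments from $z$ to $(1-R)z$ and from $(1-R)z$ to $(1-R)a$. This gives
$$\big|g_l(z)-g_l((1-R)a)\big|\lesssim\|H\|_{L^\infty(D)}\Big(1+\log\Big(1+\frac R{\delta(z)}\Big)\Big).$$
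The set $U$ has volume $\approx R^4$, and $U\cap\{\delta<\tau R\}$ has volume $\lesssim\tau R^4$ for $\tau>0$. So the mean of the right-hand side over $U$ is bounded independently of $a$ and $R$. For $R>\frac12$, it suffices to use $g_l\in L^1(D)$. Hence $g_l\in BMO(D)$, and the proof of Theorem~\ref{main} is complete.\qed

\begin{thebibliography}{99}
\bibitem{AM} W.~Alexandre, E.~Mazzilli, \emph{Division of holomorphic functions and growth conditions}, Illinois J. Math. 57 (2013), 629--664. Numbering refers to arXiv:1207.1565.
\bibitem{AM2} W.~Alexandre, E.~Mazzilli, \emph{Extension of holomorphic functions defined on singular complex hypersurfaces with growth estimates}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 293--330.
\bibitem{Ama} E.~Amar, \emph{On the corona problem}, J. Geom. Anal. 1 (1991), 291--305.
\bibitem{AC} M.~Andersson, H.~Carlsson, \emph{Wolff type estimates and the $H^p$ corona problem in strictly pseudoconvex domains}, Ark. Mat. 32 (1994), 255--276.
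\bibitem{Ber} B.~Berndtsson, \emph{A formula for interpolation and division in $\cc^n$}, Math. Ann. 263 (1983), 399--418.
\bibitem{BA} B.~Berndtsson, M.~Andersson, \emph{Henkin-Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), no.~3, 91--110.
\bibitem{Car} L.~Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. 76 (1962), 547--559.
\bibitem{DGW} R.~G.~Douglas, K.~Guo, Y.~Wang, \emph{On the $p$-essential normality of principal submodules of the Bergman module on strongly pseudoconvex domains}, arXiv:1708.04949.
\bibitem{Hor} L.~H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.
\bibitem{Maz1} E.~Mazzilli, \emph{Division des distributions et applications \`a l'\'etude d'id\'eaux de fonctions holomorphes}, C. R. Math. Acad. Sci. Paris 338 (2004), 1--6.
\bibitem{Maz2} E.~Mazzilli, \emph{Courants du type r\'esiduel attach\'es \`a une intersection compl\`ete}, arXiv:0904.0908.
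\bibitem{Sko} H.~Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. (4) 5 (1972), 545--579.
\end{thebibliography}

\end{document}
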